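\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[OT2,T1]{fontenc}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\title[Units and Tate-Shafarevich groups]{Units of real quadratic fields and elements of order three in Tate-Shafarevich groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given two elliptic curves over $\Q$ joined by a cyclic $9$-isogeny, Bhargava, Klagsbrun, Lemke Oliver, and Shnidman proved that one of them has a positive proportion of quadratic twists with rank $0$ and $|\Sha[3]|\geq 9$. We give a short proof by a single $3$-descent and the classical count of cubic fields. It needs no Selmer group averages, Tamagawa numbers, parity theorem, or computer calculation. It also shows that, for the twists produced, the $3$-primary part of $\Sha$ is exactly $(\Z/3\Z)^2$, generated by the fundamental unit and an $\ell$-unit of a real quadratic field.
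\end{abstract}

\maketitle

\section{Introduction}

Let $\psi\colon E\to A$ be an isogeny of elliptic curves over $\Q$. Descent along $\psi$ gives the exact sequence
\begin{equation}\label{eq:descent}
0\to A(\Q)/\psi(E(\Q))\to \Sel_\psi(E)\to \Sha(E)[\psi]\to 0.
\end{equation}
To find elements of $\Sha(E)$, one must therefore construct Selmer classes and also show that there are too few rational points to account for them.

Write $E_s$ for the quadratic twist of $E$ by a squarefree integer $s$. Proportions of twists will always be lower densities, with $s$ ordered by $|s|$. It is conjectured that $\Sha(E_s)$ contains an element of any prescribed order for a positive proportion of $s$ \cite[Conj.~1.1]{BKLS}. The first cases in which that order is not a power of two are due to Bhargava, Klagsbrun, Lemke Oliver, and Shnidman. This paper gives a simpler proof of their leading theorem; we do not treat their results on other orders and other base fields.

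\begin{theorem}[{\cite[Thm.~1.2]{BKLS}}]\label{thm:main}
Let $E$ and $E'$ be elliptic curves joined by a cyclic $9$-isogeny over $\Q$. After interchanging $E$ and $E'$ if necessary, $E_s$ has rank $0$ and $|\Sha(E_s)[3]|\geq 9$ for a positive proportion of $s$.
\end{theorem}

The proof in \cite{BKLS} compares the Selmer ratios of two $3$-isogenies. It evaluates these using the behavior of Tamagawa numbers under isogeny, a parity theorem of Cassels, and, for two exceptional curves, a computer calculation. The twists of rank $0$ then come from the theorem of \cite{BKLS2} on average sizes of $3$-isogeny Selmer groups. Smith's theorem \cite{Smith} now gives another source of such twists, but it is much deeper and does not itself address the $3$-part of $\Sha$.

Our proof uses none of these. Apart from the basic theory of descent, its inputs are local Tate duality, class field theory, Dirichlet's unit theorem, and the Davenport-Heilbronn theorem. It also gives a sharper conclusion.

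\begin{theorem}\label{thm:precise}
Let $E$ and $E'$ be as in Theorem \ref{thm:main}. After replacing them by a common quadratic twist and possibly interchanging them, there is a set $\Sigma$ of squarefree integers $s>1$, of positive density and defined by finitely many congruences, such that for at least half of the $s\in\Sigma$ the curve $E_s$ has rank $0$ and $\Sha(E_s)[3^\infty]\simeq(\Z/3\Z)^2$.
\end{theorem}

A fixed twist changes $|s|$ by a bounded factor, so Theorem \ref{thm:precise} implies Theorem \ref{thm:main}.

Several ingredients come from earlier work. From \cite{BKLS} we keep the passage to the middle curve of the isogeny, its Hesse model, the choice of a prime dividing $u^2+uv+v^2$, and the idea of twisting so that the other primes contribute nothing. Descent on curves with $3$-torsion $\Z/3\Z\times\mu_3$ was studied in detail by Fisher \cite{Fisher}. The Davenport-Heilbronn theorem was used to produce twists of rank $0$ by James \cite{James}, Vatsal \cite{Vatsal}, and Kriz and Li \cite{KrizLi}, and the averages in \cite{BKLS2} likewise rest on counting binary cubic forms. Groen and Top \cite{GroenTop} found curves whose $\Sha[3]$ is generated by a unit and an $\ell$-unit of $\Q(\sqrt2)$; their curves form a sparse family, whose ranks they bound by $2$-descent.

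The method is as follows. The middle curve $A$ has $A[3]=M\oplus N$, so its Kummer map has two components $\alpha$ and $\beta$. In Section \ref{sec:local} we find a prime $\ell$ at which both components are bijective. We allow $\ell=3$, and this lets one descent cover all curves, including the exceptional ones. We then twist by real quadratic fields $k$ in which $\ell$ splits. By Section \ref{sec:units}, at least half of these lie in no $S_3$-field that is unramified over $k$ outside $\ell$. For such $k$, the first component of a $3$-Selmer class vanishes, and the condition at $\ell$ forces the second to vanish as well. On the isogenous curve $A/M$ only the second component is present, and nothing constrains it at $\ell$. The $\ell$-units of $k$ therefore survive in $\Sha$, as we show in Section \ref{sec:proof}.

\section{Cubic fields and units}\label{sec:units}

Fix a prime $\ell\not\equiv2\pmod 3$, so that $\Q_\ell^*/\Q_\ell^{*3}$ has order $9$. Let $s>1$ be a squarefree integer that is a square in $\Q_\ell$, and put
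\[
k=\Q(\sqrt s),\qquad R=\mathcal O_k[1/\ell],\qquad k_\ell=k\otimes\Q_\ell\simeq\Q_\ell\times\Q_\ell.
\]
Let $\sigma$ generate $\mathrm{Gal}(k/\Q)$. For an abelian group $Y$ with an action of $\sigma$, let $Y^-$ be the $(-1)$-eigenspace of $\sigma$ on $Y\otimes\F_3$. The functor $Y\mapsto Y^-$ is right exact. Finally, let $n(s)$ be the number of cubic fields, up to isomorphism, that have discriminant in $s\Q^{*2}$ and are not totally ramified at any prime $p\neq\ell$.

\begin{lemma}\label{lem:units}
If $n(s)=0$, then:
\begin{enumerate}[$(i)$]
\item no nonzero character in $\Hom(G_k,\Z/3\Z)^-$ is unramified outside $\ell$;
\item the class group $\Cl(R)$ has order prime to $3$;
\item the map $(R^*)^-\to(k_\ell^*)^-$ is an isomorphism of groups of order $9$.
\end{enumerate}
\end{lemma}

\begin{proof}
A character as in (i) would cut out an $S_3$-extension of $\Q$ containing $k$, whose inertia groups away from $\ell$ have order at most $2$. A cubic subfield would be counted by $n(s)$. This proves (i).

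Let $C$ be the id\`ele class group of $k$ modulo the archimedean components and the local units away from $\ell$. There is an exact sequence
\begin{equation}\label{eq:cft}
R^*\to k_\ell^*\to C\to\Cl(R)\to0.
\end{equation}
By class field theory, (i) says that $C^-=0$. Hence $\Cl(R)^-=0$. Since $\sigma$ inverts every ideal class, (ii) follows.

The image of $k_\ell^*$ in $C$ now has index prime to $3$, so its minus part also vanishes. Thus the map in (iii) is surjective. Its target is isomorphic to $\Q_\ell^*/\Q_\ell^{*3}$ and has order $9$. By the unit theorem $R^*\simeq\{\pm1\}\times\Z^3$, and the subgroup fixed by $\sigma$ is $\pm\ell^{\Z}$. So the source has order $9$ as well.
\end{proof}

To see how often $n(s)=0$, we count cubic fields. For an \'etale $\Q_p$-algebra $B$, let $d(B)$ be its discriminant, taken as a power of $p$. The \emph{mass} of a set $\mathcal B$ of isomorphism classes of such algebras is
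\[
m(\mathcal B)=\Big(1-\frac1p\Big)\sum_{B\in\mathcal B}\frac1{d(B)\,|\Aut B|}.
\]

\begin{theorem}[Davenport-Heilbronn \cite{DH}, in the form of {\cite[Thm.~8]{BST}}]\label{thm:DH}
For each prime $p$ let $\mathcal K_p$ be a set of \'etale cubic $\Q_p$-algebras, containing for large $p$ all those that are not totally ramified. The number of totally real cubic fields $K$ of discriminant less than $X$ with $K\otimes\Q_p\in\mathcal K_p$ for all $p$ is $\frac X{12}\prod_p m(\mathcal K_p)+o(X)$.
\end{theorem}

The same formula, with $\frac X2$ in place of $\frac X{12}$, counts real quadratic fields subject to finitely many local conditions; this is the elementary count of squarefree integers in progressions. The next proposition is the quotient of the two formulas. Closely related averages appear in \cite{BV,Varma}.

\begin{proposition}\label{prop:half}
Let $\Sigma$ be a nonempty set of squarefree integers $s>1$ defined by conditions on the class of $s$ in $\Q_p^*/\Q_p^{*2}$ for finitely many $p$, the condition at $\ell$ being that $s$ is a square. Then $n(s)$ has average $1/2$ on $\Sigma$. In particular, $n(s)=0$ for at least half of the $s\in\Sigma$.
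\end{proposition}

\begin{proof}
After partitioning $\Sigma$ by the class of $s$ at $2$, we may order it by the discriminant $D$ of $k$. Let $\mathcal B_p$ be the set of algebras allowed for $k\otimes\Q_p$, and put $c=(1-1/\ell)\prod_{p\neq\ell}m(\mathcal B_p)>0$. The number of $s\in\Sigma$ with $D<X$ is asymptotic to $cX/4$.

The cubic fields $K$ to be counted are described by local conditions, apart from finitely many cyclic fields. At $p\neq\ell$, the algebra $K\otimes\Q_p$ is $\Q_p\times B$ with $B\in\mathcal B_p$, or, if $\Q_p^2\in\mathcal B_p$, the unramified cubic field. Since $\frac16+\frac13=\frac12$, these algebras have total mass $m(\mathcal B_p)$.

At $\ell$ the discriminant is a square, so $K\otimes\Q_\ell$ is $\Q_\ell^3$ or one of the four cyclic cubic extensions of $\Q_\ell$. Fix one of these five algebras $B$. Then $K$ has discriminant $d(B)D$, and Theorem \ref{thm:DH} with bound $d(B)X$ gives asymptotically $cX/(12|\Aut B|)$ fields with $D<X$. The sum over $B$ is $\frac{cX}{12}(\frac16+\frac43)=cX/8$.
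\end{proof}

\section{Local Kummer maps for curves with split $3$-torsion}\label{sec:local}

Let $A/\Q$ be an elliptic curve with $A[3]=M\oplus N$, where $M$ and $N$ are Galois-stable subgroups of order $3$. Over a field $F\supseteq\Q$, write the Kummer injection as
\[
(\alpha,\beta)\colon A(F)/3A(F)\hookrightarrow H^1(F,M)\oplus H^1(F,N).
\]
We use the same letters for the twists $A_s$, with $A_s[3]=M_s\oplus N_s$.

\begin{lemma}\label{lem:local}
Let $F=\Q_p$.
\begin{enumerate}[$(i)$]
\item The groups $A(F)/3A(F)$, $H^1(F,M)$, and $H^1(F,N)$ have a common order $r$. It equals $|A(F)[3]|$ if $p\neq3$, and $3|A(F)[3]|$ if $p=3$.
\item If $r=3$, then $\alpha=0$ or $\beta=0$.
\item If $r=9$, $\beta$ is bijective, and $\alpha\neq0$, then $\alpha$ is bijective.
\end{enumerate}
\end{lemma}

\begin{proof}
By local Tate duality \cite[I.2.3, I.3.4]{Milne}, cup product and the Weil pairing define a perfect symmetric pairing $\langle\ ,\ \rangle$ on $H^1(F,A[3])$, for which the Kummer image is its own orthogonal complement. The Weil pairing is trivial on $M\times M$ and on $N\times N$. So $H^1(F,M)$ and $H^1(F,N)$ are isotropic, and hence dual to each other. All three groups in (i) therefore have half the dimension of $H^1(F,A[3])$. The value of $r$ follows because $A(F)$ has a subgroup of finite index isomorphic to $\Z_p$.

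For every point $Q$ we have $0=\langle\alpha Q+\beta Q,\alpha Q+\beta Q\rangle=2\langle\alpha Q,\beta Q\rangle$. Thus the form $\langle\alpha Q,\beta Q'\rangle$ on $A(F)/3A(F)$ is alternating. In dimension one it vanishes, which gives (ii). In (iii) it is a nonzero alternating form in dimension two. It is then nondegenerate, so $\alpha$ is injective.
\end{proof}

From now on suppose that $M\simeq\Z/3\Z$ and $N\simeq\mu_3$. The twist $A_{-3}$ is of the same kind, with the roles of $M$ and $N$, and so of $\alpha$ and $\beta$, exchanged. Call a prime $\ell\not\equiv2\pmod3$ a \emph{linking prime} for $A$ if $\alpha$ and $\beta$ are both bijective over $\Q_\ell$.

To find such a prime we write down $\alpha$ and $\beta$. Let $\zeta$ be a primitive cube root of unity. By the classical parametrization of curves with $3$-torsion $\Z/3\Z\times\mu_3$ \cite[\S1]{RS}, the curve $A$ is isomorphic to a Hesse cubic
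\[
H_t\colon x^3+y^3+z^3=3txyz,\qquad t\in\Q\setminus\{1\}.
\]
The origin is $O=(1:-1:0)$, negation exchanges $x$ and $y$, and $M$ and $N$ are generated by $P=(0:1:-1)$ and $P'=(\zeta:-\zeta^2:0)$ respectively.

On $H_t$, the three forms $\zeta x+\zeta^2y+z$, $\zeta^2x+\zeta y+z$, and $x+y+z$ have product $3(t-1)xyz$, and their cubes have sum $9(t+2)xyz$. They define an isomorphism from $H_t$ to $H_{t'}$, where $t'=(t+2)/(t-1)$, which conjugation carries to its negative. Hence $A_{-3}\simeq H_{t'}$.

Recall that if $h\in F(A)$ has divisor $3(S)-3(-S)$, with $S\in A(F)$ of order $3$, then the Weil pairing with $2S$ sends the Kummer class of $Q\neq\pm S$ to $h(Q)/h(O)\in F^*/F^{*3}$. (Indeed $h\circ[3]=h(O)g^3$ with $g\in F(A)$, and $g$ is a function defining that pairing; compare \cite[Thm.~X.1.1]{AEC}.) The tangent lines at the flexes $O$, $P$, and $-P$ are given by
\[
T=x+y+tz,\qquad U=tx+y+z,\qquad V=x+ty+z.
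\]
Take for $h$ the ratio of the tangents at $\pm P$, and then the ratio of those at $\pm P'$. In both cases $h(O)=-1$ is a cube. For suitable identifications of $N$ and, over $F(\zeta)$, of $M$ with $\mu_3$, we obtain
\begin{equation}\label{eq:kummer}
\beta=\frac UV\in F^*/F^{*3},\qquad
\alpha|_{F(\zeta)}=\frac{\zeta^2x+\zeta y+tz}{\zeta x+\zeta^2y+tz}\in F(\zeta)^*/F(\zeta)^{*3}.
\end{equation}

If $t\neq-2$, then $T,U,V$ are coordinates on the plane, since their determinant is $\pm(t-1)^2(t+2)$. The identity
\[
3TUV=(t^2+t+1)(x+y+z)^3-(t-1)^2(x^3+y^3+z^3-3txyz)
\]
shows that in these coordinates $H_t$ is
\[
TUV=\lambda(T+U+V)^3,\qquad \lambda=\frac{t^2+t+1}{3(t+2)^3}.
\]
Evaluating $\beta$ at $(T:U:V)=(b:a:1)$ and $(a:b:1)$, we conclude:
\begin{equation}\label{eq:ab}
\text{if $a,b\in F^*$ and $ab=\lambda(1+a+b)^3$, then $a$ and $b$ lie in the image of $\beta$.}
\end{equation}

\begin{proposition}\label{prop:linking}
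Either $A$ or $A_{-3}$ has a linking prime.
\end{proposition}

\begin{proof}
Suppose first that $\ord_\ell(t^2+t+1)>0$ for some prime $\ell\neq3$. Then $t$ is a primitive cube root of unity modulo $\ell$, so $\ell\equiv1\pmod3$. Also $(t-1)(t+2)\equiv-3\pmod\ell$, so $\lambda\in\ell\Z_\ell$. Let $\pi\neq-\lambda$ be a uniformizer of $\Q_\ell$ and put $b=\lambda/\pi\in\Z_\ell$. By Hensel's lemma the equation $a=\pi(1+a+b)^3$ has a root $a\in\ell\Z_\ell$, and $a\neq0$ because $b\neq-1$. By \eqref{eq:ab}, the image of $\beta$ contains $a$, which equals $\pi$ modulo cubes. These uniformizers generate $\Q_\ell^*$. So $\beta$ is surjective, and hence bijective by Lemma \ref{lem:local}(i).

Since $t'^2+t'+1=3(t^2+t+1)/(t-1)^2$, the same argument applies to $A_{-3}$. As $-3$ is a square in $\Q_\ell$, it shows that the map $\alpha$ of $A$ is bijective. Thus $\ell$ is a linking prime.

Now suppose there is no such $\ell$, and write $t=u/v$ in lowest terms. Then $u^2+uv+v^2=(u-v)^2+3uv$ is a power of $3$ and is not divisible by $9$. So it equals $1$ or $3$, and $t\in\{0,-1,-2,-\frac12\}$. The map $t\mapsto t'$ takes the last two values to the first two. After replacing $A$ by $A_{-3}$ if necessary, we may assume that $t\in\{0,-1\}$. We claim that $3$ is then a linking prime.

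Here $\ord_3(9\lambda)=1$, so by Hensel's lemma $2w=9\lambda(1+w)^3$ has a root $w\in\Z_3$ of valuation $1$. Then \eqref{eq:ab} applies to $a=2$ and $b=3w$. These generate $\Q_3^*/\Q_3^{*3}$, so $\beta$ is bijective. By \eqref{eq:kummer}, the class $\alpha(P)$ restricts to $(\zeta-t)/(\zeta^2-t)=\zeta^{\pm1}$, which is not a cube in $\Q_3(\zeta)$. Lemma \ref{lem:local}(iii) now shows that $\alpha$ is bijective.
\end{proof}

\section{Twists of curves with a cyclic $9$-isogeny}\label{sec:proof}

\subsection{The descent}

We keep the notation $k$, $R$, and $n(s)$ of Section \ref{sec:units}.

\begin{proposition}\label{prop:descent}
Let $A[3]=M\oplus N$ with $M\simeq\Z/3\Z$ and $N\simeq\mu_3$, let $\ell$ be a linking prime for $A$, and put $E=A/M$. Let $s>1$ be a squarefree integer such that:
\begin{enumerate}[$(a)$]
\item $s$ is a square in $\Q_\ell$;
\item $s$ is divisible by every prime $p\nmid3\ell$ at which $A$ has bad reduction;
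\item if $\ell\neq3$, then $s$ is not a square in $\Q_3$ and $\alpha$ vanishes on $A_s(\Q_3)$.
\end{enumerate}
If $n(s)=0$, then $E_s$ has rank $0$ and $\Sha(E_s)[3^\infty]\simeq(R^*)^-\simeq(\Z/3\Z)^2$.
\end{proposition}

\begin{proof}
Since $[k:\Q]$ is prime to $3$, restriction to $k$ identifies
\[
H^1(\Q,M_s)=\Hom(G_k,\Z/3\Z)^-,\qquad H^1(\Q,N_s)=(k^*)^-,\qquad H^1(\Q_\ell,N_s)=(k_\ell^*)^-.
\]
Let $S_\alpha\subseteq H^1(\Q,M_s)$ consist of the classes that lie locally in $\alpha(A_s(\Q_p))$ for every $p$, and define $S_\beta\subseteq H^1(\Q,N_s)$ in the same way. The real place plays no role, as $3$ is odd. We have $\Sel_3(A_s)\subseteq S_\alpha\oplus S_\beta$, and the local images are as follows.
\[
\begin{array}{c|ccc}
 & p\nmid3\ell & p=3\neq\ell & p=\ell\\ \hline
\alpha(A_s(\Q_p)) & \text{unramified classes} & 0 & \text{all classes}\\
\beta(A_s(\Q_p)) & \text{unramified classes} & \text{all classes} & \text{all classes}
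\end{array}
\]
The last column follows from (a), and the middle one from (c) and Lemma \ref{lem:local}(i). For the first, let $p\nmid3\ell$. If $p$ is unramified in $k$, then $A_s$ has good reduction at $p$ by (b), so the Kummer image is the unramified subgroup. If $p$ ramifies in $k$, then some element of inertia acts on $A_s[3]$ by $-1$, so the local groups vanish by Lemma \ref{lem:local}(i).

The first row and Lemma \ref{lem:units}(i) give $S_\alpha=0$. By the second row, $S_\beta$ consists of the classes in $(k^*)^-$ whose valuation is divisible by $3$ at every prime not dividing $3\ell$. If $\ell\neq3$, the same divisibility is automatic at the prime above $3$, because $\sigma$ fixes that prime and inverts the class. So $S_\beta$ consists of the classes in $(k^*)^-$ that generate the cube of a fractional ideal of $R$. By Lemma \ref{lem:units}(ii),
\[
S_\beta=(R^*)^-.
\]

An element of $\Sel_3(A_s)$ thus has the form $(0,\xi)$ with $\xi\in(R^*)^-$. Over $\Q_\ell$ it equals $(\alpha Q,\beta Q)$ for some $Q\in A_s(\Q_\ell)/3A_s(\Q_\ell)$. Since $\alpha$ is injective there, $Q=0$. So $\xi$ is trivial in $(k_\ell^*)^-$, and therefore trivial by Lemma \ref{lem:units}(iii). Hence $\Sel_3(A_s)=0$, which means that
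\begin{equation}\label{eq:vanish}
A_s(\Q)=3A_s(\Q)\qquad\text{and}\qquad\Sha(A_s)[3^\infty]=0.
\end{equation}
In particular, $A_s$ and $E_s$ have rank $0$.

Let $\phi\colon A_s\to E_s$ be the quotient map and $\psi\colon E_s\to A_s$ its dual. Since $\psi\phi=[3]$, the map $\phi$ identifies $N_s$ with $\ker\psi$, and $\beta$ with the connecting map of $\psi$. Thus $\Sel_\psi(E_s)=S_\beta$. By \eqref{eq:vanish}, the first term of the sequence \eqref{eq:descent} for this isogeny vanishes, and the last term is all of $\Sha(E_s)[3^\infty]$. Therefore $\Sha(E_s)[3^\infty]\simeq(R^*)^-$, which has order $9$ by Lemma \ref{lem:units}(iii).
\end{proof}

\subsection{Proof of Theorems \ref{thm:main} and \ref{thm:precise}}

Factor the given isogeny into $3$-isogenies $E\to A\to E'$. As the composite is cyclic, the isogenies $A\to E$ and $A\to E'$ have distinct kernels. So $A[3]=M\oplus N$ with $\{A/M,A/N\}=\{E,E'\}$. After twisting all three curves we may assume that $M\simeq\Z/3\Z$, and then $N\simeq\mu_3$ by the Weil pairing. By Proposition \ref{prop:linking} we may also assume that $A$ has a linking prime $\ell$.

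If $\ell\neq3$, we must arrange condition (c). Neither $-1$ nor $3$ is a square in $\Q_3$, so $A_{-1}(\Q_3)[3]=0$. By Lemma \ref{lem:local}(i) and (ii), either $\alpha$ or $\beta$ vanishes on $A_{-1}(\Q_3)$. If $\alpha$ vanishes, then (c) holds for all $s\in-\Q_3^{*2}$. If $\beta$ vanishes, replace $A$ by $A_{-3}$. This exchanges $\alpha$ and $\beta$, so (c) then holds for all $s\in3\Q_3^{*2}$. The prime $\ell$ remains linking because $-3\in\Q_\ell^{*2}$.

Let $\Sigma$ be the set of squarefree $s>1$ that satisfy (a) and (b) and, if $\ell\neq3$, lie in the $3$-adic square class just chosen. These conditions concern distinct primes, so $\Sigma$ has positive density. By Proposition \ref{prop:half}, at least half of the $s\in\Sigma$ have $n(s)=0$. For these $s$, Proposition \ref{prop:descent} gives the required conclusion for the twists of $A/M$. \qed

\section{Example}

Let $A$ be the Fermat cubic $H_0$, one of the two curves treated by computer in \cite{BKLS}. It has the Weierstrass model $y^2+y=x^3-7$, on which $M$ is generated by $(3,4)$, and V\'elu's formulas give
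\[
E=A/M\colon y^2+y=x^3-270x-1708.
\]
The prime $3$ is linking, and $A$ has good reduction elsewhere. So $E_s$ has rank $0$ and $\Sha(E_s)[3^\infty]\simeq(\Z/3\Z)^2$ for at least half of the squarefree $s>1$ with $s\equiv1\pmod3$.

Individual twists can be tested by hand, since by \eqref{eq:cft} conclusions (ii) and (iii) of Lemma \ref{lem:units} conversely imply that $n(s)=0$. For instance, $\Q(\sqrt{13})$ has class number one. Embed it in $\Q_3$ so that $\sqrt{13}\equiv11\pmod{27}$. The fundamental unit $(3+\sqrt{13})/2$ is then congruent to $7$ modulo $9$, so it is not a cube, and the norm-one $3$-unit $(7+\sqrt{13})/6$ has valuation $1$. Hence $n(13)=0$, and these two numbers give a basis of $\Sha(E_{13})[3^\infty]$.

\end{document}
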